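\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ind}{ind}

\title[Exotic diffeomorphisms and geography]{Exotic diffeomorphisms and the geography of irreducible 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that exchanging two identical knot surgeries can give an exotic diffeomorphism of a closed 4-manifold. This yields irreducible symplectic 4-manifolds with arbitrarily many independent exotic diffeomorphisms in all but finitely many simply-connected homeomorphism types, spin or not, with $b_+=3$ mod $4$ and $0\le c_1^2\le 8.75\chi_h$. It also yields minimal symplectic examples with any finitely presented fundamental group.
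\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

A diffeomorphism is called {\it exotic} when it is isotopic to the identity through homeomorphisms but not through diffeomorphisms. For a closed simply-connected 4-manifold $X$, the exotic mapping classes are the non-trivial elements of the {\it Torelli group}
\[
\cT(X)=\ker\big(\pi_0(\Diff^+(X))\to\Aut(H^2(X;\Z))\big),
\]
by \cite{Quinn,GGHKP}. The first examples, due to Ruberman \cite{Rub}, live on connected sums. Recall that $X$ is {\it irreducible} if in every decomposition $X=X_1\#X_2$ one of the $X_i$ is a homotopy sphere. Baraglia and Konno \cite{BK} discovered exotic diffeomorphisms of irreducible 4-manifolds. Their examples are complex surfaces for which the signature and some basic class are divisible by $32$.

Several papers have since added to this list. Konno, Lin, Mukherjee and Mu\~noz-Ech\'aniz \cite{KLMM1} found exotic Seifert-fibered Dehn twists, and used knot surgery to obtain non-symplectic examples. You and Zhang \cite{YZ} gave explicit examples on complete intersections. Konno \cite{Konno} lowered the required divisibility of the basic class to $8$. Kang, Park and Taniguchi \cite{KPT} treated all homotopy spheres and homotopy $K3$ surfaces. Assuming a recent skein-theoretic calculation, Sadykov \cite{Sad} obtained large finite groups of exotic mapping classes on homotopy spheres. There are also aspherical examples of infinite order \cite{KLMM2}.

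The closed simply-connected irreducible examples in these papers are, to our knowledge, all spin. We give a construction which needs neither a spin structure nor any divisibility of the signature or of a basic class, and which produces as many independent exotic diffeomorphisms as we like.

\begin{thm}\label{thm:main}
Let $X$ be a closed simply-connected minimal symplectic 4-manifold with $b_+(X)=3$ {\rm mod 4}. Suppose that $X$ contains a symplectic torus of square zero with simply-connected complement. Then for every $r\ge1$ there are infinitely many pairwise non-diffeomorphic irreducible symplectic 4-manifolds $X'$ which are homeomorphic to $X$ and admit a surjection
\[
\cT(X')\longrightarrow \Z_2^r.
\]
The standard generators of $\Z_2^r$ are the images of symplectomorphisms.
\end{thm}

A weaker condition on the torus suffices, and there is a version for manifolds that are not symplectic (Theorem \ref{thm:general}). Suitable tori are present throughout the known geography of symplectic 4-manifolds. Write $\chi_h=(e+\sigma)/4$ and $c_1^2=2e+3\sigma$. For simply-connected manifolds, $b_+=3$ mod $4$ means that $\chi_h$ is an even integer.

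\begin{thm}\label{thm:geo}
The conclusion of Theorem \ref{thm:main} holds for each of the following homeomorphism types:
\begin{itemize}
\item[(i)] $m\CP^2\#n\overline{\CP}{}^2$, where $m=3$ {\rm mod 4}, $m\ge7$ and $m+3\le n\le 5m+4$.
\item[(ii)] With finitely many exceptions, every closed simply-connected smooth 4-manifold, spin or not, with $b_+=3$ {\rm mod 4} and $0\le c_1^2\le 8.75\chi_h$.
\end{itemize}
\end{thm}

Thus every integer is the signature of a simply-connected irreducible symplectic 4-manifold with exotic diffeomorphisms. The fundamental group can be prescribed as well.

\begin{thm}\label{thm:groups}
Let $G$ be a finitely presented group and let $r\ge1$. There is a closed minimal symplectic 4-manifold $X'$ with $\pi_1(X')\cong G$ and $r$ exotic diffeomorphisms which generate a subgroup of $\pi_0(\Diff^+(X'))$ surjecting onto $\Z_2^r$. If $G$ is residually finite, then $X'$ is irreducible.
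\end{thm}

These results have three limitations. The manifold $X'$ depends on $r$, so we do not decide whether a single simply-connected irreducible 4-manifold can have an infinite Torelli group. We change the smooth structure, so we say nothing about $X$ itself. Finally, the invariant that we use is not defined for simply-connected manifolds with $b_+=1$ mod $4$.

\subsection{Methods}

If the Seiberg--Witten moduli space of $(X,\s)$ is zero-dimensional, then the mapping torus of a diffeomorphism has a one-dimensional moduli space. Its bordism class in $\Z_2$ is a form of the families Bauer--Furuta invariant, used by Kronheimer and Mrowka \cite{KM20} on $K3\#K3$. See \cite{Bar} for further results on connected sums with odd $b_+$. In general this class depends on a framing of the Dirac index, and the divisibility assumptions of \cite{BK,Konno} serve to control that dependence. We use spin$^c$ structures with {\it even} Seiberg--Witten invariant, for which the framing is immaterial.

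We perform Fintushel--Stern knot surgery \cite{FS} with the same knot on two parallel tori, and exchange the two tori by a half twist. The idea of permuting identical pieces also appears, for connected summands and with a different invariant, in \cite{Sad}. By Taubes' gluing theory \cite{Taubes}, a monopole on the closed manifold is a tuple of monopoles on the pieces. If each of the two identical pieces carries two monopoles, then the half twist acts on the four pairs by an odd permutation, and the bordism class records this sign. The number of monopoles on such a piece is governed by the Alexander polynomial, which we are free to choose.

\section{A mod 2 obstruction to smooth isotopy}\label{sec:obs}

\subsection{The index bundle}

Let $X$ be a closed connected oriented smooth 4-manifold with $b_+(X)\ge3$. We say that a spin$^c$ structure $\s$ has {\it even type} if
\begin{itemize}
\item its Seiberg--Witten moduli space has expected dimension zero,
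\item the Dirac index $(c_1(\s)^2-\sigma(X))/8$ is even, and
\item $\langle a\cup b\cup c_1(\s),[X]\rangle=0$ mod $4$ for all $a,b\in H^1(X;\Z)$.
\end{itemize}
If $b_1(X)=0$ and $b_+(X)=3$ mod $4$, the first condition implies the others.

Let $\cB^*(X,\s)\simeq\CP^\infty\times T^{b_1(X)}$ be the space of irreducible configurations modulo gauge. The linearized equations, with gauge fixing, form a family $L$ of real Fredholm operators over it. Discarding terms of order zero gives
\[
\ind L=(\ind D)_\R+H^1(X;\R)-H^+(X)-\R,
\]
where $D$ is the family of Dirac operators. By the families index theorem, $c_1(\ind D)$ evaluates up to sign to the Dirac index on $\CP^1\subset\CP^\infty$, and to $\frac12\langle a\cup b\cup c_1(\s),[X]\rangle$ on the torus spanned by $a$ and $b$. So if $\s$ has even type, $\ind L$ admits a spin structure $\xi$ (compare \cite{Sas}). A spin structure is understood to include an orientation.

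Let $G(\s,\xi)\subset\pi_0(\Diff^+(X))$ be the subgroup preserving the isomorphism classes of $\s$ and $\xi$. If $X$ is simply-connected, then $\xi$ is determined by its orientation, so $\cT(X)\subset G(\s,\xi)$.

\subsection{The obstruction}

We will use three elementary facts about the class $[\cM]\in\Omega_1^{\rm spin}=\Z_2$ of a closed spin 1-manifold with a map $\cM\to S^1$.
\begin{itemize}
\item[(S1)] Reversing the orientation of a component does not change $[\cM]$.
\item[(S2)] Twisting the spin structure by the pullback of the generator of $H^1(S^1;\Z_2)$ adds $\deg\cM$ to $[\cM]$.
\item[(S3)] If $\widetilde\cM\to\cM$ is the pullback of the connected double cover of $S^1$, with the induced spin structure, then $[\widetilde\cM]=\deg\cM$ mod $2$.
\end{itemize}
For (S3), a component of even degree is covered by two copies of itself. A component of odd degree is covered by one circle, whose spin structure is periodic and hence does not bound.

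Let $f\in G(\s,\xi)$. The mapping torus of $f$ gives a bundle over $S^1$ with fiber $\cB^*(X,\s)$, and $\xi$ extends over its total space. For a generic fiberwise metric and perturbation, the parametrized moduli space $\cM_f$ is a closed 1-manifold of irreducible solutions, with a stable isomorphism
\[
T\cM_f\cong\ind L\oplus TS^1.
\]
An extension of $\xi$ and a spin structure on $S^1$ therefore make $\cM_f$ a spin manifold. Put $\eta_\s(f)=[\cM_f]\in\Z_2$.

\begin{pro}\label{pro:hom}
If $\s$ has even type and $\SW(X,\s)$ is even, then $\eta_\s:G(\s,\xi)\to\Z_2$ is a well-defined homomorphism.
\end{pro}

\begin{proof}
The degree of $\cM_f\to S^1$ is $\pm\SW(X,\s)$. By (S2), the extension of $\xi$ and the spin structure on $S^1$ do not matter.

Let $B$ be an annulus or a pair of pants, and consider a family over $B$ with monodromy in $G(\s,\xi)$. Since $B$ retracts to a graph, $\s$ and $\xi$ extend over the family. Reducibles occur in codimension $b_+(X)\ge3$. So generic data on $\partial B$ extend over $B$ in such a way that the moduli space is a compact surface of irreducible solutions. This surface is spin, so its boundary represents zero. The annulus shows that $\eta_\s$ is well defined, and the pair of pants shows that it is additive.
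\end{proof}

\section{Exchanging two knot surgeries}\label{sec:diffeo}

Let $T\subset X$ be a torus with a trivialized neighborhood $T^2\times D^2$, where $T^2=S^1_x\times S^1_y$, and let $V_0$ be the exterior of this neighborhood. We call $T$ {\it admissible} if $[T]\in H_2(X;\Z)$ has infinite order, $\pi_1(T)\to\pi_1(X)$ is trivial, and the circle $\pt\times S^1_y\times\pt\subset\partial V_0$ is null-homotopic in $V_0$. A torus of square zero with simply-connected complement is admissible. So is a homologically essential fiber of a cusp neighborhood in a simply-connected manifold. We also write $T$ for the Poincar\'e dual of $[T]$.

Fix $r\ge1$ and disjoint small round discs $D_1,\dots,D_{2r}\subset D^2$ of equal radius. Put
\[
\Pi=T^2\times\Big(D^2\setminus\bigcup_m{\rm int}\,D_m\Big).
\]
Using angular coordinates, identify each component of $\partial\Pi$ with $T^3=T^2\times S^1$. For a knot $K$, let $V(K)$ be the product of $S^1_x$ with the exterior of $K$. Identify $\partial V(K)$ with $T^3$ so that the meridian is $S^1_y$ and the Seifert longitude is the last factor. Given $2r$ manifolds $V_1,\dots,V_{2r}$ of this form, set
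\[
U=\Pi\cup V_1\cup\dots\cup V_{2r},\qquad X'=V_0\cup U.
\]
Then $U\cong V(K)$, where $K$ is the connected sum of the $2r$ knots. If they are all unknots, then $X'=X$.

We say that the knots are {\it paired} if $V_{2l-1}=V_{2l}=V(K_l)$ for $l=1,\dots,r$. Let $h_l$ be a half twist of $D^2$ which exchanges neighborhoods of $D_{2l-1}$ and $D_{2l}$ by translations, and is the identity near $\partial D^2$ and near the other discs. In the paired case, define $f_l:X'\to X'$ to be $\id\times h_l$ on $\Pi$, to exchange $V_{2l-1}$ and $V_{2l}$ by the identity of $V(K_l)$, and to be the identity elsewhere.

\begin{lem}\label{lem:top}
Let $T$ be admissible, and let $\s_0$ be a spin$^c$ structure of even type on $X$ with $c_1(\s_0)\cdot T=0$.
\begin{itemize}
\item[(i)] We have $\pi_1(X')\cong\pi_1(X)$. There is a degree one map $X'\to X$ which is the identity on $V_0\cup\Pi$ and induces an isomorphism on cohomology.
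\item[(ii)] Every spin$^c$ structure $\s$ on $X'$ which agrees with $\s_0$ on $V_0$ has even type.
\item[(iii)] If the knots are paired, then $f_l$ acts trivially on $H^1(X')$ and $H^2(X')$. It lies in $G(\s,\xi)$ for every $\s$ as in {\rm (ii)} and every $\xi$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The meridian of $K$ is null-homotopic in $V_0$ and normally generates the knot group. Hence $\pi_1(X')$ is the quotient of $\pi_1(V_0)$ by the meridian of $T$, which is $\pi_1(X)$. Each knot exterior maps to a solid torus by a homology equivalence which is the identity on the boundary, and these maps give $X'\to X$.

(ii) The group $H^2(U,\partial U)\cong\Z$ injects into $H^2(X')$ with image $\Z T$. So $c_1(\s)-c_1(\s_0)$ is a multiple of $T$. The class $T$ pairs trivially with itself, with $c_1(\s_0)$, and with products of classes of degree one. The three conditions follow.

(iii) The map $f_l$ is supported in $U$. Since $H^1(U,\partial U)=0$, it acts trivially on $H^1$. For $y\in H^2(X')$, the difference $f_l^*y-y$ comes from $H^2(U,\partial U)$ and depends only on $y|_U$. Thus $f_l^*y=y+c(y\cdot T)T$ for an integer $c$, and $c=0$ because $f_l^*$ is an isometry.

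The structures $f_l^*\s$ and $\s$ are identified over $V_0$. Their difference in $H^2(U,\partial U)$ vanishes, since they have the same $c_1$. So $f_l$ has a lift to $\s$ which is the identity over $V_0$. Let $E$ be the resulting spin$^c$ mapping torus. The orientation of $\xi$ is preserved, and $f_l^*\xi-\xi$ evaluates on the loop $a\in H^1(X';\Z)$ as $w_2(\ind L)$ does on the torus swept out by that loop. As the Dirac index is even, the families index theorem gives this value as
\[
\int_E a\wedge\Big(\frac{c_1^2}{8}-\frac{p_1}{24}\Big)\mod 2.
\]
Since $\pi_1(T)\to\pi_1(X)$ is trivial, $a$ is represented by a form supported in $V_0$. The family is a product there, so the integral is zero.
\end{proof}

\begin{lem}\label{lem:symp}
Suppose that $X$ is minimal symplectic with $b_+(X)\ge3$, that $T$ is symplectic, and that the knots are paired, non-trivial and fibered. Then $X'$ is minimal symplectic, and the $f_l$ may be taken to be symplectomorphisms. If $\pi_1(X')$ is residually finite, then $X'$ is irreducible.
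\end{lem}

\begin{proof}
We may assume that the symplectic form is a product on $T^2\times D^2$. Each surgery is a symplectic sum with the aspherical manifold $S^1\times S^3_0(K_l)$ \cite{FS}, and we perform the two sums for $K_l$ in the same way. A motion of small discs by translations extends to a compactly supported Hamiltonian isotopy of $D^2$. So $h_l$ may be chosen to preserve area, and then $f_l$ is symplectic.

A symplectic sum of minimal manifolds along surfaces of positive genus is minimal \cite{Usher}. A minimal symplectic 4-manifold with $b_+>1$ and residually finite fundamental group is irreducible \cite[Theorem 5.4]{Kot}.
\end{proof}

All the theorems in the introduction come from the following statement, which is proved in Section \ref{sec:comp}.

\begin{thm}\label{thm:general}
Let $X$ be a closed connected oriented smooth 4-manifold with $b_+(X)\ge3$ which contains an admissible torus. Suppose that $\SW(X,\s_0)$ is odd for some $\s_0$ of even type. Let $r\ge1$. Then for every sufficiently large $N$ there are fibered knots $K_1,\dots,K_r$ of genus $N$, and spin$^c$ structures $\s_1,\dots,\s_r$ on $X'$ which agree with $\s_0$ on $V_0$, such that $\SW(X',\s_k)$ is even and
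\[
\eta_{\s_k}(f_l)=\delta_{kl}\qquad(1\le k,l\le r).
\]
\end{thm}

The adjunction inequality gives $c_1(\s_0)\cdot T=0$ here, so Lemma \ref{lem:top} applies.

\section{Gluing along 3-tori}\label{sec:glue}

In this section we recall the theory of \cite{Taubes} in the form that we need. A suitable metric on $T^3$ reduces it to the simplest case of gluing.

\subsection{Moduli spaces of the pieces}

Let $\omega_0=dx\wedge dy$ on $T^3$. Fix a flat metric for which the linear foliation orthogonal to $\ker\omega_0$ has no compact leaf. We use the trivial spin$^c$ structure on $T^3$, with either orientation, and perturb the Seiberg--Witten equations by $\omega_0$. Up to gauge there is exactly one solution $\mathfrak c$, and it is irreducible and non-degenerate \cite[Section 2]{Taubes}.

\begin{lem}\label{lem:cyl}
Every finite energy solution on $\R\times T^3$ is gauge equivalent to the constant solution $\mathfrak c$.
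\end{lem}

\begin{proof}
The self-dual part of $\omega_0$ is a multiple of the K\"ahler form of a translation invariant complex structure. Up to positive constants, the equations for $(A,\alpha,\beta)$ read
\[
\bar\partial_A\alpha+\bar\partial_A^*\beta=0,\qquad F_A^{0,2}=\bar\alpha\beta,\qquad i\Lambda F_A=1-|\alpha|^2+|\beta|^2,
\]
and $\mathfrak c=(0,1,0)$. A finite energy solution converges exponentially to $\mathfrak c$ at both ends, up to gauge. Apply $\bar\partial_A$ to the first equation, pair with $\beta$ and integrate. This gives $\bar\alpha\beta=0$ and $\bar\partial_A^*\beta=0$. Hence $\alpha$ is a non-zero holomorphic section and $\beta=0$.

The zero set of $\alpha$ is a compact complex curve. The $\R$-coordinate is pluriharmonic, so it is constant on each component. A component is therefore a compact leaf of our foliation, and there is none. So $\alpha$ has no zeros. The maximum principle applied to $\log|\alpha|^2$ now gives $|\alpha|=1$, and $\alpha$ is parallel.
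\end{proof}

By a {\it piece} we mean a compact connected oriented 4-manifold $M$ whose boundary is a non-empty union of copies of $T^3$, together with a closed 2-form $\omega$ equal to $\omega_0$ near $\partial M$. We attach cylindrical ends, and perturb the equations by $\omega^+$ and by a generic compactly supported form. Since $[T]$ has infinite order, $dx\wedge dy$ extends to a closed form on $X$. It also extends over $V(K)$. So $V_0$, $\Pi$ and $V(K)$ are pieces.

A {\it relative spin$^c$ structure} $z$ on $M$ is a spin$^c$ structure with a homotopy class of isomorphisms to the trivial one over $\partial M$. These form a torsor over $H^2(M,\partial M)\cong H_2(M)$. Let $\cB(M,z)$ be the space of configurations asymptotic to $\mathfrak c$, modulo gauge transformations asymptotic to $1$. It is the quotient of an affine space by a free action, so it is connected and
\begin{equation}\label{eq:pi1}
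\pi_1(\cB(M,z))\cong H^1(M,\partial M)\cong H_3(M).
\end{equation}
It carries a Fredholm family $L_M$ of index $(c_1(z)^2-2e(M)-3\sigma(M))/4$. The topological energy of a solution depends only on $z$. We fix the sign of the perturbation so that adding a class $h$ from $H_2(\partial M)$ to $z$ changes the energy by a positive constant times $\int_h\omega$.

\begin{pro}\label{pro:glue}
Let $B$ be a point or a circle. Consider families of pieces over $B$ whose data are locally constant on the ends.
\begin{itemize}
\item[(a)] For generic perturbations the parametrized moduli spaces are regular. For a fixed underlying spin$^c$ structure, the energy of solutions is bounded below, and the set of solutions with energy below a given bound is compact.
\item[(b)] Let a family of closed spin$^c$ manifolds over $B$ be a union of such families, with the trivial spin$^c$ structure on each neck. Suppose that the data are generic, and are locally constant on all pieces but one. For long necks, the parametrized moduli space is regular. It is the disjoint union of the fiber products over $B$ of the moduli spaces of the pieces, taken over all relative spin$^c$ structures which glue to the given one.
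\item[(c)] Over a compact family of configurations obtained by splicing, with long necks, $\ind L\cong\bigoplus_M\ind L_M$. This isomorphism respects the trivializations given by invertible operators, and the identifications of stable tangent bundles in {\rm (b)}.
\end{itemize}
\end{pro}

\begin{proof}
This is the standard gluing theory for a non-degenerate irreducible limit; see \cite{Taubes}, \cite[Sections 24, 26, 29]{KMbook} and \cite[Chapters 3, 4]{Don}. We recall the argument, to show that it is unaffected by the parameter.

All solutions are irreducible, since $\mathfrak c$ is, so transversality holds as usual. Because $\omega$ is closed, the energy identity bounds the analytic energy in terms of the topological energy. The constants are uniform over the compact base and independent of the neck length. This gives the lower bound in (a). It also shows that a sequence of solutions with bounded energy has a subsequence converging to a broken solution. By Lemma \ref{lem:cyl} no breaking occurs. This proves (a), and shows that for long necks every solution on the closed manifold is close to a spliced one.

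Conversely, at a point of the fiber product, the sum of the operators $L_M$ and of the derivative along $TB$ is surjective. As $\mathfrak c$ is non-degenerate with trivial stabilizer, cutting off a right inverse gives a right inverse on the closed manifold, bounded independently of the neck length. The error of the spliced configuration decays exponentially. The implicit function theorem gives (b), with no obstruction and no gluing parameter.

For (c), add finite-dimensional spaces to the domains to make the operators surjective over the compact family. The same cut-off construction then identifies the kernel bundle of the spliced operator with the sum of the kernel bundles. Up to an error tending to zero with the neck length, this is the derivative of the gluing map in (b).
\end{proof}

\subsection{Relative invariants}

If $L_M$ has index zero on $\cB(M,z)$, let $a(M,z)\in\Z$ be the signed count of solutions. Otherwise put $a(M,z)=0$. With coherent orientations, (b) gives Taubes' product formula \cite[Theorem 1.1]{Taubes}: a Seiberg--Witten invariant of a closed union of pieces is the sum of $\prod_M a(M,z_M)$ over the tuples $(z_M)$ which glue to the given spin$^c$ structure.

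The relative spin$^c$ structures on $V(K)$ form a torsor over $\Z[T]$. After choosing an origin, we label them by $i\in\Z$ and put
\[
\Phi_K(t)=\sum_i a(V(K),i)\,t^i\in\Z(\!(t)\!).
\]
The next lemma is known (compare \cite{Taubes,MT}). We deduce it from formulas for closed manifolds.

\begin{lem}\label{lem:rel}
\begin{itemize}
\item[(i)] There is a series $u\in1+t\Z[[t]]$ such that $\Phi_K=\Delta_K\,u$ for every knot $K$, up to sign and a power of $t$. Here $\Delta_K$ is the Alexander polynomial.
\item[(ii)] The functions $a(V_0,\cdot)$ and $a(\Pi,\cdot)$ have finite support.
\end{itemize}
\end{lem}

\begin{proof}
(i) Knot surgery on a fiber of the $K3$ surface gives a manifold with Seiberg--Witten polynomial $\Delta_K(t)$ \cite{FS}. By the product formula, $w\Phi_K=\Delta_K$ up to sign and a power of $t$, where $w\in\Z(\!(t)\!)$ does not depend on $K$. The unknot shows that $w$ is a unit.

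(ii) Let $C$ be the exterior of a regular fiber in $E(1)$. It is simply-connected, so it is a piece for any identification of $\partial C$ with $T^3$. The index vanishes only when $c_1(z)^2=0$. The form on $H_2(C)$ is negative semidefinite with radical $H_2(\partial C)$. So we may regard $\Phi_C=\sum_z a(C,z)z$ as an element of the group ring of $H_2(T^3)$, completed with respect to energy. This ring is a domain. Two copies of $C$ glued by the isometry $-\id$ of $T^3$ form the $K3$ surface. Hence $\Phi_C^2$ is a monomial up to sign, and so is $\Phi_C$.

Now cap off every boundary component of $V_0$, or of $\Pi$, with $C$. The result is closed and has $b_+>1$. Since $H^1(C)=0$, distinct $z$ with non-zero count give distinct spin$^c$ structures with non-zero Seiberg--Witten invariant. There are only finitely many of those.
\end{proof}

\section{Computing the obstruction}\label{sec:comp}

In this section we prove Theorem \ref{thm:general}. Before choosing any knots, fix generic data on $V_0$ and $\Pi$. For each $l$, extend the data on $\Pi$ generically over the mapping torus of $f_l|_\Pi$.

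The structure $\s_0$ is trivial on $T^2\times D^2$. Consider the pairs $(z_0,z)$ of relative spin$^c$ structures on $V_0$ and $\Pi$ with the following property: when all the knots are trivial, $(z_0,z,0,\dots,0)$ glues to $\s_0+jT$ for some integer $j=j(z_0,z)$. From now on, only these pairs are considered. They have index zero on both pieces, and their total energy is an increasing affine function of $j$. The function $j$ is invariant under the action of $f_l$ on $z$, because $\id\times h_l$ is isotopic to the identity on $X$.

Two tuples glue to the same structure on $X'$ exactly when their difference lies in the kernel of
\[
H_2(V_0)\oplus H_2(\Pi)\oplus\Z^{2r}\to H_2(X').
\]
By Lemma \ref{lem:top}(i), this kernel does not depend on the knots. So for any knots and any $n\in\Z$, there is a spin$^c$ structure $\s(n)$ on $X'$ which is obtained from exactly those tuples $(z_0,z,i_1,\dots,i_{2r})$ with
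\begin{equation}\label{eq:n}
j(z_0,z)+i_1+\dots+i_{2r}=n.
\end{equation}
It agrees with $\s_0$ on $V_0$. Define a Laurent polynomial by
\[
p(t)=\sum_jp_jt^j=\sum_{(z_0,z)}a(V_0,z_0)\,a(\Pi,z)\,t^{j(z_0,z)}.
\]
For paired knots the product formula reads
\begin{equation}\label{eq:SW}
\sum_n\SW(X',\s(n))\,t^n=\pm\, p(t)\prod_{l=1}^r\Phi_{K_l}(t)^2.
\end{equation}
Taking unknots, and using that $\SW(X,\s_0)$ is odd, we see that $p\ne0$ mod $2$.

\subsection{The moduli space of the mapping torus}

Let the knots be paired, and use the same generic data on $V_{2l-1}$ and $V_{2l}$. To lighten the notation we treat $f_1$. Fix $n$ with $\SW(X',\s(n))$ even.

For a label $\lambda=(z_0,i_1,\dots,i_{2r})$, let $\cM(\lambda)\to S^1$ be the part of the parametrized moduli space of $\Pi$ on which $z$ satisfies \eqref{eq:n}. It is a closed 1-manifold, whose degree is $\sum_z a(\Pi,z)$ mod $2$, summed over these $z$. Put
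\[
a_i=a(V(K_1),i),\qquad A(\lambda)=a(V_0,z_0)\prod_{m\ge3}a(V_m,i_m).
\]

Suppose that $i_1=i_2$. Choose a configuration on each $V_m$ in the given class, the same on $V_1$ and $V_2$. Represent the index zero operator $L_{V_m}$ there by an endomorphism of some $\R^{q_m}$, again in the same way for $m=1,2$. Over $S^1$, the sum of the indices of these operators is $F-F$. Here $F$ is the flat bundle with fiber $\bigoplus_m\R^{q_m}$ whose monodromy exchanges the summands $m=1,2$. Trivialize $F-F$ by $\id_F$. By Proposition \ref{pro:glue}(c), the extension of $\xi$ then induces a spin structure $\xi_\lambda$ on $\ind L_\Pi$, over any compact part of the family of configuration spaces of $\Pi$ satisfying \eqref{eq:n}. Let $[\cM(\lambda)]\in\Z_2$ be the resulting class.

\begin{pro}\label{pro:formula}
There are elements $\kappa(\lambda)\in\Z_2$, vanishing when $\cM(\lambda)$ is empty, such that
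\begin{align*}
\eta_{\s(n)}(f_1)={}&\sum_{\lambda:\,i_1=i_2}A(\lambda)\left(a_{i_1}[\cM(\lambda)]+\binom{a_{i_1}}{2}\deg\cM(\lambda)\right)\\
&+\sum_{\lambda:\,i_1<i_2}A(\lambda)\,a_{i_1}a_{i_2}\,\kappa(\lambda).
\end{align*}
\end{pro}

\begin{proof}
The monodromy acts on tuples $(v_0,v_1,\dots,v_{2r})$ of solutions on the $V_m$ by exchanging $v_1$ and $v_2$. By Proposition \ref{pro:glue}(b), $\cM_{f_1}$ consists of a copy of $\cM(\lambda)$ for each fixed tuple, and a copy of the double cover $\widetilde\cM(\lambda)$ for each free orbit. Here $\lambda$ is the label of the tuple. Only finitely many labels contribute, by the energy bounds.

In each configuration space $\cB(V_m,\cdot)$, join the finitely many solutions to a base configuration by a tree of paths. Over this tree, represent $L_{V_m}$ by a family of square matrices. Make the same choices on $V_1$ and $V_2$. At a solution $v$ the matrix $R_v$ is invertible. Its determinant has the sign with which $v$ is counted, up to a factor $\pm1$ depending only on the tree. When $i_1=i_2$, we choose the matrix model used to define $\xi_\lambda$ so that this factor is $+1$.

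Consider first a label with $i_1=i_2$. By Proposition \ref{pro:glue}(c), the spin structure on the part of $\cM_{f_1}$ belonging to a tuple is obtained from $\xi_\lambda$ by replacing the trivialization $\id_F$ with $\bigoplus_m R_{v_m}$. The summands with $m\ne1,2$ are constant automorphisms of trivial bundles. They can only change the orientation, which is harmless by (S1). There are three cases.
\begin{itemize}
\item If $v_1=v_2$ is positive, then $R_{v_1}$ is homotopic to the identity through invertible matrices. The contribution is $[\cM(\lambda)]$.
\item If $v_1=v_2$ is negative, then $R_{v_1}$ is homotopic to a reflection. The automorphism $R_{v_1}\oplus R_{v_1}$ becomes $-1$ on a subbundle $\R\oplus\ell$, where $\ell$ is the M\"obius bundle, and $+1$ on its complement. Realize $\ell$ as a line in $\R^2$ turning through the angle $\pi$. The reflection along this line, composed with a fixed reflection, is a rotation turning through $2\pi$. So our automorphism represents the generator of $\pi_1(SO)$. By (S2), the contribution is $[\cM(\lambda)]+\deg\cM(\lambda)$.
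\item If $v_1\ne v_2$, then on the double cover $F$ is trivial and the automorphism is constant. By (S1) and (S3), the orbit contributes $\deg\cM(\lambda)$.
\end{itemize}
Suppose that $V(K_1)$ has $P$ positive and $Q$ negative solutions in the class $i_1$. For each choice of the $v_m$ with $m\ne1,2$, the total is
\[
(P+Q)[\cM(\lambda)]+\left(Q+\binom{P+Q}{2}\right)\deg\cM(\lambda).
\]
Now $P-Q=a_{i_1}$ and $\binom{P+Q}{2}+Q=\binom{P-Q}{2}+2PQ$. The number of choices of the other $v_m$ is $A(\lambda)$ mod $2$. This gives the first sum.

Each remaining orbit has a unique representative with $i_1<i_2$. For a fixed such label, the spin structures on the copies of $\widetilde\cM(\lambda)$ differ by constant automorphisms. So these copies all have the same class $\kappa(\lambda)$. Their number is $A(\lambda)a_{i_1}a_{i_2}$ mod $2$.
\end{proof}

\subsection{Independence of the knots}

We will not need to evaluate $[\cM(\lambda)]$. The following is enough.

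\begin{lem}\label{lem:indep}
Let $i_1=i_2$, and suppose that $a(\Pi,z)=0$ for all $z$ satisfying \eqref{eq:n}. Then $[\cM(\lambda)]$ depends only on $z_0$ and $n-\sum_m i_m$. In particular it does not depend on the knots.
\end{lem}

\begin{proof}
The manifold $\cM(\lambda)$ depends only on these data, so we have to compare spin structures.

We first work in one fiber over $S^1$, where the knots need not be paired. Splicing with fixed configurations on the $V_m$ gives a spin structure on $\ind L_\Pi$ over $\cB(\Pi,z)$, induced by $\xi$. We claim that, up to orientation, it does not depend on the knots, on the $i_m$, or on $\xi$.

Let $\gamma$ be a loop in $\cB(\Pi,z)$. Fix $m\ge1$, and let $W$ be the union of all the pieces other than $V_m$. The group $H_3(\Pi)$ is generated by the boundary tori of $\Pi$, and each of these bounds in $W$. By \eqref{eq:pi1}, the loop of configurations on $W$ obtained from $\gamma$ by splicing bounds a disc. Splice this disc with the fixed configuration on $V_m$. We see that the induced spin structure along $\gamma$ is the one for which the corresponding spin structure on $\ind L_W$ extends over the disc. This description involves neither $(V_m,i_m)$ nor $\xi$. We may therefore change the pieces one at a time, since a spin structure $\xi$ exists at every stage by Lemma \ref{lem:top}(ii). The claim follows.

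Now take a connected component of the family of configuration spaces of $\Pi$. It fibers over a connected covering space of $S^1$, with fiber some $\cB(\Pi,z)$. By the claim, two choices of knots give spin structures whose difference is pulled back from the base of this fibration. The part of $\cM(\lambda)$ in this component has mod $2$ degree $a(\Pi,z)=0$ over that base. Hence its class is the same for both choices.
\end{proof}

\subsection{Choosing the knots}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Proposition \ref{pro:glue}(a) and Lemma \ref{lem:rel}(ii), there is an integer $J\ge0$, independent of the knots, such that:
\begin{itemize}
\item $j(z_0,z)\ge-J$ whenever $V_0$ has a solution in the class $z_0$ and one of the $r$ families on $\Pi$ has a solution in the class $z$;
\item $j(z_0,z)\le J$ whenever $a(V_0,z_0)a(\Pi,z)\ne0$.
\end{itemize}
Let $j_0\in[-J,J]$ be the least $j$ for which $p_j$ is odd. Let $N>4J+2r$, and put
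\[
n_k=j_0+2(J+k)\qquad(1\le k\le r).
\]
Then $J<n_k<N-J$.

Let $\epsilon_{lh}\in\{0,1\}$, for $1\le l,h\le r$, be parameters to be fixed below. Write
\[
u^{-1}\Big(1+2\sum_{h=1}^r\epsilon_{lh}t^{J+h}\Big)=\sum_{i\ge0}g_{li}t^i,\qquad
\Delta_l=c_l+\sum_{i=0}^{N-1}g_{li}\,(t^{i-N}+t^{N-i}),
\]
where $c_l\in\Z$ is chosen so that $\Delta_l(1)=1$. The polynomial $\Delta_l$ is symmetric, and it is monic because $g_{l0}=1$. By Burde's theorem \cite{Burde}, every such polynomial is the Alexander polynomial of a fibered knot. Let $K_l$ be such a knot; it has genus $N$. By Lemma \ref{lem:rel}(i), we can choose the origin of the labels and the orientation so that
\begin{equation}\label{eq:Phi}
\Phi_{K_l}(t)=1+2\sum_{h=1}^r\epsilon_{lh}t^{J+h}+O(t^N).
\end{equation}
Put $\s_k=\s(n_k)$. Equations \eqref{eq:SW} and \eqref{eq:Phi} give $\SW(X',\s_k)=p_{n_k}=0$ mod $2$.

We apply Proposition \ref{pro:formula} with $n=n_k$. In a non-zero term every $a(V_m,i_m)$ is non-zero, so every $i_m\ge0$. Also $a(V_0,z_0)\neq0$ and $\cM(\lambda)\neq\emptyset$, so $\sum_m i_m\le n_k+J<N$. In the range $0\le i<N$, the only odd coefficient in \eqref{eq:Phi} is the one with $i=0$. So the second sum in Proposition \ref{pro:formula} vanishes, and in the first sum $i_m=0$ for $m\ge3$. Two kinds of terms remain.

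The first kind has $i_1=i_2=0$. Then $j(z_0,z)=n_k>J$. So if $a(V_0,z_0)\ne0$, every $z$ satisfying \eqref{eq:n} has $a(\Pi,z)=0$. By Lemma \ref{lem:indep}, these terms add up to an element $b_{1k}\in\Z_2$ which does not depend on the parameters.

The second kind has $i_1=i_2=J+h$, and then $j(z_0,z)=j_0+2(k-h)$. Here $a_{i_1}=2\epsilon_{1h}$ is even and $\binom{a_{i_1}}{2}=\epsilon_{1h}$ mod $2$. Summing over $z_0$ gives $\epsilon_{1h}\,p_{j_0+2(k-h)}$.

The same argument applies to each $f_l$. We conclude that
\[
\eta_{\s_k}(f_l)=b_{lk}+\sum_{h=1}^r p_{j_0+2(k-h)}\,\epsilon_{lh}\mod 2,
\]
where the $b_{lk}$ do not depend on the parameters. By the choice of $j_0$, the matrix $(p_{j_0+2(k-h)})_{k,h}$ is triangular mod $2$, with ones on the diagonal. So for each $l$ we can choose $\epsilon_{l1},\dots,\epsilon_{lr}$ to make the right-hand side equal to $\delta_{kl}$ for all $k$.
\end{proof}

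\section{Examples}\label{sec:ex}

\subsection{Simply-connected manifolds}

The next statement contains Theorem \ref{thm:main}.

\begin{thm}\label{thm:sc}
The conclusion of Theorem \ref{thm:main} holds for every closed simply-connected minimal symplectic 4-manifold $X$ with $b_+(X)=3$ {\rm mod 4} which contains an admissible symplectic torus.
\end{thm}

\begin{proof}
The canonical spin$^c$ structure $\s_0$ has expected dimension zero and $\SW(X,\s_0)=\pm1$ \cite{Taubes94}. So Theorem \ref{thm:general} applies. By Lemma \ref{lem:top}(i) and Freedman's theorem \cite{Freedman}, $X'$ is homeomorphic to $X$. By Lemma \ref{lem:symp}, it is symplectic and irreducible, and the $f_l$ are symplectomorphisms. They lie in $\cT(X')$ by Lemma \ref{lem:top}(iii), and
\[
(\eta_{\s_1},\dots,\eta_{\s_r}):\cT(X')\to\Z_2^r
\]
sends them to the standard generators.

By \eqref{eq:SW} and Lemma \ref{lem:rel}(i), the polynomial $\sum_n\SW(X',\s(n))t^n$ is a non-zero multiple of $\prod_l\Delta_{K_l}^2$. So two distinct basic classes of $X'$ have a difference divisible by an integer which is at least $4rN$. A given manifold has finitely many basic classes. Letting $N\to\infty$, we obtain infinitely many diffeomorphism types.
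\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geo}]
We use the following theorem of Akhmedov and Park \cite[Theorem 2]{AP}. Let $Z$ be a closed simply-connected minimal symplectic 4-manifold with a symplectic torus $T'$ of square zero. Let $\chi,c$ be integers with $0\le c\le8\chi-1$. Then a symplectic sum along $T'$ produces a simply-connected minimal symplectic 4-manifold $X$, with odd indefinite intersection form, such that
\[
\chi_h(X)=\chi_h(Z)+\chi,\qquad c_1^2(X)=c_1^2(Z)+c.
\]
Suppose that $T\subset Z\setminus T'$ is another symplectic torus of square zero, whose circle $S^1_y$ has a push-off that is null-homotopic in $Z\setminus(T\cup T')$. Then $T$ is admissible in $X$.

(i) We make two choices of $Z$. The $K3$ surface has $(\chi_h,c_1^2)=(2,0)$, and contains two disjoint nuclei whose fibers can be made symplectic \cite{GM,Gompf}. Baldridge and Kirk \cite{BaKi} constructed a minimal symplectic manifold homeomorphic to $3\CP^2\#5\overline{\CP}{}^2$ which contains two disjoint essential Lagrangian tori with simply-connected complement. It has $(\chi_h,c_1^2)=(2,14)$, and a perturbation of the form makes both tori symplectic \cite[Lemma 1.6]{Gompf}.

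For $\chi_h\ge4$, the first choice gives $0\le c_1^2\le8\chi_h-17$, and the second gives $14\le c_1^2\le8\chi_h-3$. Together they cover $0\le c_1^2\le8\chi_h-3$. With $m=2\chi_h-1$ and $n=5m+4-c_1^2$, this is the stated range. Now apply Theorem \ref{thm:sc}.

(ii) Park \cite{Park} realizes all but finitely many pairs with $0\le c_1^2\le8.76\chi_h$ and $c_1^2=8\chi_h$ mod $16$ by simply-connected spin symplectic manifolds. Each of them contains a symplectic torus which is a fiber of a cusp neighborhood. These manifolds are minimal because they are spin. By the theorems of Rokhlin and Freedman, this settles the spin case.

In the non-spin case, let $c\in\{0,\dots,15\}$ be the residue of $c_1^2$ mod $16$. If $\chi_h$ is even and large and $0\le c_1^2\le8.75\chi_h$, then $(\chi_h-2,c_1^2-c)$ is realized by one of Park's manifolds $Z$. Apply the construction above with $\chi=2$, taking $T$ and $T'$ to be two nearby fibers of the cusp neighborhood.
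\end{proof}

\begin{rmk}
The list in Theorem \ref{thm:geo} is not exhaustive. Theorem \ref{thm:main} also applies to the Baldridge--Kirk manifold itself, and to the minimal manifolds of signature zero with $b_+=3$ on which Baykur \cite{Baykur} performs knot surgery.
\end{rmk}

\begin{rmk}
The square of a Dehn twist in a Lagrangian sphere is smoothly isotopic to the identity. So the symplectic Torelli group of $X'$, modulo the subgroup generated by these squares, surjects onto $\Z_2^r$. That this quotient can be non-trivial answers a question of Donaldson, and was shown in \cite{KLMM1}; see also \cite{YZ}.
\end{rmk}

\subsection{Arbitrary fundamental groups}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
We follow Gompf \cite[Section 4]{Gompf}. There are a closed surface $\Sigma$ of genus $g\ge1$ and immersed curves $\gamma_1,\dots,\gamma_n$ in it with $\pi_1(\Sigma)/\langle\!\langle\gamma_i\rangle\!\rangle\cong G$. They can be chosen so that, for a small perturbation of the product form on $\Sigma\times T^2$, there are disjoint symplectic tori $T_0,\dots,T_n$ of square zero. Here $T_0=\pt\times T^2$, and $T_i$ is a perturbation of $\gamma_i\times S^1$ for $i\ge1$. Let $X$ be the symplectic sum with a $K3$ surface along each $T_i$, using the fiber of one nucleus. Then $\pi_1(X)\cong G$, and $X$ is minimal by \cite{Usher}. Let $T$ be the symplectic fiber of a second nucleus $\mathcal N$ in one of the $K3$ surfaces. It is admissible.

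We check that the canonical structure $\s_0$ has even type. Its Dirac index is $\chi_h(X)=2(n+1)$, and $b_+(X)\ge2\chi_h(X)-1\ge3$. The canonical bundle is trivial outside $2g-2$ tori parallel to $T_0$ and the necks of the sums. So $c_1(\s_0)$ is dual to a cycle lying in these tori and necks. Each of them has trivial image in $\pi_1(X)$. Hence $a\cup b\cup c_1(\s_0)=0$ for all $a,b\in H^1(X;\Z)$.

By Theorem \ref{thm:general} and Lemmas \ref{lem:top} and \ref{lem:symp}, it remains only to show that the $f_l$ are topologically isotopic to the identity. They are supported in the surgered nucleus $\mathcal N'$, which is simply-connected and bounded by a homology sphere. They act trivially on $H_2(\mathcal N')$, which is a direct summand of $H_2(X')$. A homeomorphism of such a manifold which fixes the boundary and acts trivially on homology is topologically isotopic to the identity relative to the boundary \cite{OP}. Extending these isotopies by the identity finishes the proof.
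\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} A. Akhmedov and B. D. Park, \emph{Exotic smooth structures on small 4-manifolds with odd signatures}, Invent. Math. 181 (2010), 577--603.

\bibitem{BaKi} S. Baldridge and P. Kirk, \emph{Constructions of small symplectic 4-manifolds using Luttinger surgery}, J. Differential Geom. 82 (2009), 317--361.

\bibitem{Bar} D. Baraglia, \emph{Exotic diffeomorphisms of reducible 4-manifolds with odd $b_+$}, arXiv:2606.31295.

\bibitem{BK} D. Baraglia and H. Konno, \emph{Irreducible 4-manifolds can admit exotic diffeomorphisms}, arXiv:2412.14398.

\bibitem{Baykur} R. \.I. Baykur, \emph{Small exotic 4-manifolds with signature zero}, arXiv:2611.39081.

\bibitem{Burde} G. Burde, \emph{Alexanderpolynome Neuwirthscher Knoten}, Topology 5 (1966), 321--330.

\bibitem{Don} S. K. Donaldson, \emph{Floer homology groups in Yang--Mills theory}, Cambridge University Press, 2002.

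\bibitem{FS} R. Fintushel and R. Stern, \emph{Knots, links, and 4-manifolds}, Invent. Math. 134 (1998), 363--400.

\bibitem{Freedman} M. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. 17 (1982), 357--453.

\bibitem{GGHKP} D. Gabai, D. Gay, D. Hartman, V. Krushkal and M. Powell, \emph{Pseudo-isotopies of simply connected 4-manifolds}, Forum Math. Pi 14 (2026), e9.

\bibitem{Gompf} R. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995), 527--595.

\bibitem{GM} R. Gompf and T. Mrowka, \emph{Irreducible 4-manifolds need not be complex}, Ann. of Math. 138 (1993), 61--111.

\bibitem{KPT} S. Kang, J. Park and M. Taniguchi, \emph{Exotic diffeomorphisms and psc metrics on the 4-sphere}, arXiv:2611.37808.

\bibitem{Konno} H. Konno, \emph{Exotic Dehn twists on sums of 4-manifolds, nuclei, and exotic structures}, arXiv:2611.04541.

\bibitem{KLMM1} H. Konno, J. Lin, A. Mukherjee and J. Mu\~noz-Ech\'aniz, \emph{Constraints on Lefschetz fibrations with four-dimensional fibers from Seiberg--Witten theory}, arXiv:2511.00601.

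\bibitem{KLMM2} H. Konno, J. Lin, A. Mukherjee and J. Mu\~noz-Ech\'aniz, \emph{Exotic diffeomorphisms on closed aspherical 4-manifolds}, arXiv:2610.21083.

\bibitem{Kot} D. Kotschick, \emph{The Seiberg--Witten invariants of symplectic four-manifolds (after C. H. Taubes)}, Ast\'erisque 241 (1997), 195--220.

\bibitem{KMbook} P. Kronheimer and T. Mrowka, \emph{Monopoles and three-manifolds}, Cambridge University Press, 2007.

\bibitem{KM20} P. Kronheimer and T. Mrowka, \emph{The Dehn twist on a sum of two $K3$ surfaces}, Math. Res. Lett. 27 (2020), 1767--1783.

\bibitem{MT} C. McMullen and C. H. Taubes, \emph{4-manifolds with inequivalent symplectic forms and 3-manifolds with inequivalent fibrations}, Math. Res. Lett. 6 (1999), 681--696.

\bibitem{OP} P. Orson and M. Powell, \emph{Mapping class groups of simply connected 4-manifolds with boundary}, arXiv:2207.05986.

\bibitem{Park} J. Park, \emph{The geography of spin symplectic 4-manifolds}, Math. Z. 240 (2002), 405--421.

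\bibitem{Quinn} F. Quinn, \emph{Isotopy of 4-manifolds}, J. Differential Geom. 24 (1986), 343--372.

\bibitem{Rub} D. Ruberman, \emph{An obstruction to smooth isotopy in dimension 4}, Math. Res. Lett. 5 (1998), 743--758.

\bibitem{Sad} R. Sadykov, \emph{Exotic diffeomorphisms of arbitrary finite order on homotopy 4-spheres}, arXiv:2612.20233.

\bibitem{Sas} H. Sasahira, \emph{Spin structures on Seiberg--Witten moduli spaces}, J. Math. Sci. Univ. Tokyo 13 (2006), 347--363.

\bibitem{Taubes94} C. H. Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. 1 (1994), 809--822.

\bibitem{Taubes} C. H. Taubes, \emph{The Seiberg--Witten invariants and 4-manifolds with essential tori}, Geom. Topol. 5 (2001), 441--519.

\bibitem{Usher} M. Usher, \emph{Minimality and symplectic sums}, Int. Math. Res. Not. (2006), Art. ID 49857.

\bibitem{YZ} Q. You and Z. Zhang, \emph{Exotic diffeomorphisms and the filling-in problem for complex surfaces}, arXiv:2611.37543.

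\end{thebibliography}

\end{document}
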